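\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Tensor Completion and Learning Product Mixtures\\ with a Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
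\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Schramm and Weitz that a mixture of product distributions over the hypercube with incoherent bias vectors can be recovered from its moments. The running time is polynomial if the bias vectors are linearly independent, and quasi-polynomial if they are well separated. The same argument completes a symmetric tensor from its multilinear entries. Neither proof uses convex optimization, a matrix completion theorem, or tensor power iteration.

Our main observation is that for a diagonal matrix $X$, the commutator $XM-MX$ does not depend on the diagonal of $M$, yet for random $X$ it reveals the column space of an incoherent symmetric $M$.
\end{abstract}

\section{Introduction}

Consider a random point $x\in\{\pm1\}^n$ obtained by choosing a hidden index $i\in[k]$ with probability $w_i$, and then drawing the coordinates of $x$ independently, with means given by a \emph{bias vector} $v_i\in[-1,1]^n$. The law of $x$ is a \emph{product mixture}. We wish to compute the $v_i$ and $w_i$ from its moments.

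If we knew the tensors $\sum_i w_iv_i^{\otimes d}$, an eigenvector computation would solve the problem. But $x(j)^2=1$, so the moments show only the \emph{multilinear} entries of these tensors, those whose indices are all distinct. Schramm and Weitz \cite{SW15} recover the other entries when $U=\Span\{v_i\}$ is incoherent, by applying nuclear-norm matrix completion to one slice after another.

In this paper we find $U$ directly. Let $M=\sum_iw_iv_iv_i^\top$ and $X=\diag(\xi_1,\dots,\xi_n)$. The commutator
\begin{equation}\label{eq:comm}
(XM-MX)(i,j)=(\xi_i-\xi_j)\,M(i,j)
\end{equation}
can be written down without knowing the diagonal of $M$. For random $X$ its column space is $W=U+XU$, and $U$ consists of the $u\in W$ with $Xu\in W$. Once $U$ is known, a missing tensor entry is just an erased coordinate of a vector in $U$, and a small linear system restores it.

\subsection{Our Results}

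We reprove the main theorem of \cite{SW15}, with its constants. Incoherence is defined in Definition~\ref{def:inc}.

\begin{theorem}[{\cite[Theorem 1.1]{SW15}}]\label{thm:main}
Let $\cD$ be a product mixture on $\{\pm1\}^n$ with bias vectors $v_1,\dots,v_k$ and weights $w_1,\dots,w_k>0$, where $\Span\{v_i\}$ has dimension $r$ and incoherence $\mu$. The $v_i$ and $w_i$ can be computed from the moments of $\cD$
\begin{enumerate}
\item in time $\mathrm{poly}(n,k)$, if the $v_i$ are linearly independent and $4\mu r<n$;
\item in time $n^{O(L)}$, where $L=\log k/\log\frac1{1-\eta}$, if the $v_i$ are linearly dependent, $\eta>0$ satisfies $|\langle v_i,v_j\rangle|<(1-\eta)\|v_i\|\|v_j\|$ for all $i\ne j$, and $4\mu rL<n$.
\end{enumerate}
\end{theorem}

Replacing $\xi_i-\xi_j$ in \eqref{eq:comm} by a Vandermonde determinant also gives their tensor completion theorem \cite[Theorem 1.3]{SW15}. Its hypothesis $4d\mu r<n$ is weakened in the process.

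\begin{theorem}\label{thm:tensor}
Let $T=\sum_{i}w_iv_i^{\otimes d}$ with $d\geq2$ and real weights of any sign, where $\Span\{v_i\}\subseteq\R^n$ has dimension $r$ and incoherence $\mu$. If $(d+1)\mu r\le n$, then $T$ can be computed from its multilinear entries in time $O(d^2n^{d+1})=\tilde O(n^{d+1})$.
\end{theorem}

The learning algorithm is given $k$, but not $\mu$, $r$ or $\eta$. Both algorithms are randomized and succeed with probability one. (In \cite{SW15}, only the decomposition step is randomized.) We count real arithmetic operations, and for Theorem~\ref{thm:main} we allow the diagonalization of one $k\times k$ matrix; Remark~\ref{rem:bits} treats bit complexity. As in the two theorems being reproved, the input is exact. We do not address sampling error, which is studied in the appendices of \cite{SW15}.

\subsection{Prior Work}

Feldman, O'Donnell and Servedio \cite{FOS08} learn general product mixtures in time $n^{O(k^3)}$. Later algorithms, for the general problem \cite{CM19} or for mixtures separated in individual coordinates \cite{GJMRS23}, remain exponential in $k$.

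The works closest to ours are \cite{JO14} and \cite{SW15}. Jain and Oh \cite{JO14} treat linearly independent, incoherent bias vectors with $k=O(n^{2/7})$. They complete the second moment by alternating minimization, and then fit the third moment by least squares within its column space. We keep their plan of finding the subspace first.

Schramm and Weitz \cite{SW15} reach $k=\Omega(n)$. They handle dependent vectors by passing to linearly independent tensor powers $v_i^{\otimes m}$, an idea that we also keep. Their proof rests on two substantial outside results: the analysis of a convex program by Hsu, Kakade and Zhang \cite{HKZ11}, and that of the tensor power method by Anandkumar et al.\ \cite{AGHKT14}. It completes a tensor of order $3m$, for which their completion theorem asks that $12m\mu r<n$. We stop at order $2m+1$, and obtain the constant $4$ stated in Theorem~\ref{thm:main}. Figure~\ref{fig:compare} compares the two proofs.

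\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Step & Schramm and Weitz \cite{SW15} & This paper\\ \hline\hline
Finding the span & nuclear-norm minimization \cite{HKZ11} & one commutator\\ \hline
Filling in entries & a convex program per slice \cite{HKZ11} & a small linear system per entry\\ \hline
Extracting parameters & whitening and power iteration \cite{AGHKT14} & one diagonalization\\ \hline
Highest moment used & $3m$, with $m$ odd & $2m+1$\\ \hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}. Here the $v_i^{\otimes m}$ are linearly independent.}
\label{fig:compare}
\end{figure}

\paragraph{Other Ways Around the Diagonal.}
Saunderson et al.\ \cite{SCPW12} show that trace minimization recovers a positive semidefinite matrix from its off-diagonal entries when $\mu r<n/2$. Their theorem could replace our first step in Theorem~\ref{thm:main}, at the price of solving a semidefinite program. An older device is to split the coordinates into disjoint groups of full rank \cite{AR56,AMR09}. This is algorithmic if the vectors are generic \cite{GNY21} or if a random split works \cite{AHK12}. Under our hypotheses a random split can fail (Observation~\ref{obs:split}), and the commutator removes the need to find a good one.

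\paragraph{Sources of the Ingredients.}
Lemma~\ref{lem:support} is standard; see for example \cite[Eq.~(2)]{YCT26}. Lemma~\ref{lem:indep} can be deduced from Edmonds' base packing theorem \cite{Edm65}, but we prove it directly. Commutators with a diagonal matrix are familiar from the theory of displacement rank \cite{KS95}. Lemma~\ref{lem:diag} is Jennrich's method \cite{Har70,LRA93}, in the form used in \cite{AHK12}, and Lemma~\ref{lem:powers} is from \cite{SW15}. We include all of their proofs. What we believe to be new is the recovery of the span from the commutator (Lemma~\ref{lem:span}) and its extension to tensors.

\subsection{Organization}
Section~\ref{sec:prelim} records the facts we need about moments and incoherence. Section~\ref{sec:complete} treats completion, and Section~\ref{sec:learn} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:tensor} is proved in Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}.

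\subsection{Notation}
We write $P_U$ for the orthogonal projector onto a subspace $U\subseteq\R^n$, and $\supp U$ for the set of coordinates at which some vector of $U$ is nonzero. The column space of a matrix $A$ is $\col A$, and its pseudoinverse is $A^+$. A \emph{fiber} of a tensor is a vector obtained by fixing all indices but one. Thus $T\in U^{\otimes d}$ exactly when all fibers of $T$ lie in $U$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moments of Product Mixtures}
Put $\cT_d=\sum_iw_iv_i^{\otimes d}$. The coordinates of $x\sim\cD$ are independent given the hidden index, so for distinct $j_1,\dots,j_d$,
\[
\E[x(j_1)\cdots x(j_d)]=\sum_i w_i\,v_i(j_1)\cdots v_i(j_d)=\cT_d(j_1,\dots,j_d).
\]
Hence the input contains the multilinear entries of each $\cT_d$.

\subsection{Incoherence and Supports}

\begin{definition}\label{def:inc}
For a subspace $U\subseteq\R^n$ let $p(U)=\max_j\|P_Ue_j\|^2$. If $\dim U=r$, then $U$ has \emph{incoherence} $\mu$ when $p(U)\le\mu r/n$.
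\end{definition}

\begin{lemma}\label{lem:support}
If $V\subseteq U$, then $p(V)\le p(U)$ and $\dim V\le p(U)\,|\supp V|$.
\end{lemma}
\begin{proof}
We have $\|P_Ve_j\|\le\|P_Ue_j\|$, and $\dim V=\operatorname{tr}P_V=\sum_{j\in\supp V}\|P_Ve_j\|^2$.
\end{proof}

\section{Completion from Multilinear Entries}\label{sec:complete}

Throughout, $X=\diag(\xi_1,\dots,\xi_n)$, where the $\xi_j$ are independent and uniform in $[0,1]$.

\subsection{Finding the Span}

We first show that the subspaces $U,XU,X^2U,\dots$ are independent. Theorem~\ref{thm:main} needs only the case $t=3$.

\begin{lemma}\label{lem:indep}
Let $t$ be a positive integer with $t\cdot p(U)\le1$. Almost surely, the only solution of
\begin{equation}\label{eq:rel}
u_0+Xu_1+\dots+X^{t-1}u_{t-1}=0,\qquad u_0,\dots,u_{t-1}\in U,
\end{equation}
is $u_0=\dots=u_{t-1}=0$.
\end{lemma}
\begin{proof}
We induct on $\dim U$, the case $U=\{0\}$ being trivial. Write $f_j(z)=\sum_a u_a(j)z^a$. Then \eqref{eq:rel} is the linear system
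\[
f_j(\xi_j)=0\qquad(j\in\supp U).
\]
It has $t\dim U$ unknowns, and by Lemma~\ref{lem:support} at least that many equations. So if it has a nonzero solution, then for some $j\in\supp U$ the $j$th equation follows from the others, and the others have a nonzero solution. We show that for each $j$ this has probability zero.

Condition on the $\xi_i$ with $i\ne j$, and fix a nonzero solution of the other equations, if one exists. If its $f_j$ is the zero polynomial, then it solves \eqref{eq:rel} in the smaller space $\{u\in U:u(j)=0\}$. By induction, such a solution exists with probability zero. Otherwise $f_j$ has finitely many roots, so almost surely $f_j(\xi_j)\neq0$, and the $j$th equation does not follow from the others.
\end{proof}

\begin{lemma}\label{lem:span}
Let $M$ be a symmetric matrix with column space $U$, where $3p(U)\le1$. Let $W=\col(XM-MX)$. Almost surely,
\[
U=\{u\in W: Xu\in W\}.
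\]
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:indep} for $t=3$, and put $C=XM-MX$. The equation $Cy=0$ reads $X(My)-MXy=0$, where both $My$ and $MXy$ lie in $U$. So it holds exactly when $My=MXy=0$, that is, when $y\perp U+XU$. Since $C$ is skew-symmetric, $W=(\ker C)^\perp=U+XU$.

Now take $u=u_0+Xu_1\in W$, with $u_0,u_1\in U$. Then $Xu=Xu_0+X^2u_1$ lies in $U+XU$ exactly when $u_1=0$.
\end{proof}

By \eqref{eq:comm}, this computes $U$ from the off-diagonal entries of $M$ in time $O(n^3)$.

\begin{observation}\label{obs:split}
If $X$ were the indicator of a set $S$, the commutator would consist, up to sign, of the block $M[S,S^c]$ and its transpose. This is the usual splitting of coordinates. But suppose $U$ is spanned by the indicators of $r$ disjoint sets of size five, so that $p(U)=1/5$. For a uniformly random $S$, the block has rank $r$ with probability only $(15/16)^r$. This is why we give every coordinate its own $\xi_j$.
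\end{observation}

\subsection{Filling in the Entries}

\begin{lemma}\label{lem:fill}
Let $d\ge2$ and $T\in U^{\otimes d}$, where $(d-1)\,p(U)<1$. Given $U$ and the multilinear entries of $T$, we can compute $T$ in time $O(d^2n^{d+1})$.
\end{lemma}
\begin{proof}
We compute the entries in decreasing order of their number of distinct indices. Take an entry with a repeated index, and let $S$ be its set of indices, so $|S|\le d-1$. Varying one copy of the repeated index gives a fiber $u\in U$ through the entry. For $j\notin S$, the entry $u(j)$ has $|S|+1$ distinct indices, so it is already known.

Put $Q=I-P_U$. The block $Q[S,S]$ is invertible. Otherwise some $y\ne0$ supported on $S$ has $y^\top Qy=0$, so $y\in U$, and Lemma~\ref{lem:support} gives $1\le p(U)|S|<1$. Since $Qu=0$,
\[
u[S]=-Q[S,S]^{-1}\,Q[S,S^c]\,u[S^c].
\]
This costs $O(d^2n)$ per entry, after $O(n^3)$ operations to form $Q$.
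\end{proof}

\subsection{Tensors of Arbitrary Order}\label{sec:general}

In Theorem~\ref{thm:tensor} no second moment is available, so we must find a suitable subspace from $T$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Let $V\subseteq\Span\{v_i\}$ be the span of the first-mode fibers of $T$. By symmetry $T\in V^{\otimes d}$, and $(d+1)p(V)\le1$. By Lemma~\ref{lem:fill} it suffices to find $V$. Assume the conclusion of Lemma~\ref{lem:indep} for $V$ with $t=d+1$. The tensor
\[
C(j_1,\dots,j_d)=T(j_1,\dots,j_d)\prod_{b<c}(\xi_{j_c}-\xi_{j_b})
\]
vanishes whenever an index repeats, so we know all of it. Expanding the Vandermonde determinant gives
\begin{equation}\label{eq:vdm}
C=\sum\pm\,(X^{a_1}\otimes\dots\otimes X^{a_d})\,T,
\end{equation}
where the sum runs over the orderings $(a_1,\dots,a_d)$ of $0,\dots,d-1$.

Let $W$ be the span of the first-mode fibers of $C$. We claim that
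\[
W=V+XV+\dots+X^{d-1}V.
\]
The inclusion $\subseteq$ is immediate from \eqref{eq:vdm}. For the converse, independence provides matrices $R_a$ with $R_aX^bv=\delta_{ab}v$ for all $v\in V$ and $0\le a,b<d$. For any ordering $(a_1,\dots,a_d)$, applying $R_{a_2},\dots,R_{a_d}$ in the last $d-1$ modes kills all terms of \eqref{eq:vdm} but one:
\[
(I\otimes R_{a_2}\otimes\dots\otimes R_{a_d})\,C=\pm(X^{a_1}\otimes I\otimes\dots\otimes I)\,T.
\]
The first-mode fibers on the left lie in $W$, and those on the right span $X^{a_1}V$. This proves the claim.

It follows that $V=\{u: u,Xu,\dots,X^{d-1}u\in W\}$. Indeed, every vector of $V$ belongs to this set. If $u\in W\setminus V$, write $u=\sum_{a\le c}X^au_a$ with $u_a\in V$, $u_c\ne0$ and $1\le c<d$. Then $X^{d-c}u$ has the nonzero component $X^du_c$, so it is not in $W$.

Forming $C$ costs $O(d^2n^d)$. Gaussian elimination on its $n\times n^{d-1}$ flattening finds $W$ in time $O(n^{d+1})$, and then $V$ costs $O(dn^3)$.
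\end{proof}

\section{Learning Product Mixtures}\label{sec:learn}

For $m\ge1$ put $a_i=v_i^{\otimes m}\in\R^{n^m}$. Flattening $\cT_{2m}$, and the slices of $\cT_{2m+1}$, gives the $n^m\times n^m$ matrices
\[
A=\sum_iw_i\,a_ia_i^\top,\qquad A_j=\sum_iw_i\,v_i(j)\,a_ia_i^\top\quad(j\in[n]).
\]
The weights are positive, so $\col A=\Span\{a_i\}$. In particular, $A$ has rank $k$ exactly when the $a_i$ are linearly independent.

\begin{lemma}\label{lem:diag}
If the $a_i$ are linearly independent, then almost surely the $v_i$ and $w_i$ can be computed from $A,A_1,\dots,A_n$ in time $n^{O(m)}$.
\end{lemma}
\begin{proof}
Comparing coefficients in $a_i=AA^+a_i=\sum_\ell w_\ell(a_\ell^\top A^+a_i)a_\ell$ gives $w_\ell\,a_\ell^\top A^+a_i=\delta_{\ell i}$. Therefore
\begin{equation}\label{eq:eig}
A_jA^+a_i=v_i(j)\,a_i\qquad\text{and}\qquad w_i=1/(a_i^\top A^+a_i).
\end{equation}
Draw $g$ uniformly from $[0,1]^n$. The $v_i$ are distinct, so on the $k$-dimensional space $\col A$ the operator $\sum_jg(j)A_jA^+$ almost surely has $k$ distinct eigenvalues $\langle g,v_i\rangle$. Its eigenvectors are thus the $a_i$, up to scale. The first identity in \eqref{eq:eig}, which is unaffected by scale, yields $v_i$. The second then yields $w_i$.
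\end{proof}

Separation bounds the power $m$ that we need.

\begin{lemma}\label{lem:powers}
If the $v_i$ are nonzero, $|\langle v_i,v_j\rangle|\le(1-\eta)\|v_i\|\|v_j\|$ for $i\ne j$, and $(1-\eta)^m\le1/k$, then the $a_i$ are linearly independent.
\end{lemma}
\begin{proof}
Since $\langle a_i,a_j\rangle=\langle v_i,v_j\rangle^m$, the Gram matrix of the $a_i/\|a_i\|$ has unit diagonal, and its other entries are at most $1/k$ in absolute value. It is strictly diagonally dominant, hence invertible.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{algorithm}[Learning a product mixture]\label{alg:learn}
\textbf{Input:} $k$ and the moments of $\cD$.
\begin{enumerate}
\item Draw $X$, and let $W$ be the column space of the matrix with entries $(\xi_i-\xi_j)\,\E[x(i)x(j)]$. Set $U=\{u\in W:Xu\in W\}$.
\item For $m=1,2,\dots$, complete $\cT_{2m}$ and $\cT_{2m+1}$ using Lemma~\ref{lem:fill}. Stop when $A$ has rank $k$.
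\item Apply Lemma~\ref{lem:diag} to $A,A_1,\dots,A_n$.
\end{enumerate}
\textbf{Output:} the pairs $(v_i,w_i)$.
\end{algorithm}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=1$ then $v_1=\E[x]$, so assume $k\ge2$. Let $m$ be the least positive integer for which the $v_i^{\otimes m}$ are linearly independent. We check that
\begin{equation}\label{eq:cond}
3\mu r\le n\qquad\text{and}\qquad 2m\mu r<n.
\end{equation}
In the first case of the theorem $m=1$, and \eqref{eq:cond} follows from $4\mu r<n$. In the second case, the strict separation inequality forces $v_i\ne0$ and $\eta<1$. Linear dependence and Lemma~\ref{lem:powers} give $2\le m\le\lceil L\rceil$. Hence $L>1$ and $m<2L$, so $3\mu r\le2m\mu r\le4L\mu r<n$.

Now run Algorithm~\ref{alg:learn}. The column space of $\cT_2$ is $\Span\{v_i\}$. By the first inequality in \eqref{eq:cond} and Lemma~\ref{lem:span}, step 1 finds this space. By the second inequality and Lemma~\ref{lem:fill}, step 2 correctly completes the tensors of order up to $2m+1$, and so it stops at $m$. Step 3 returns the parameters. The total time is $n^{O(m)}$, which is polynomial in the first case and $n^{O(L)}$ in the second.
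\end{proof}

\begin{remark}\label{rem:bits}
Random reals are only a convenience. If $B$ is a basis matrix for $U$, Lemma~\ref{lem:indep} says that some maximal minor of $[B,XB,\dots,X^{t-1}B]$ is a nonzero polynomial in $\xi$. Its degree is at most $t^2\dim U\le n^2$. Likewise, $\prod_{i<\ell}\langle g,v_i-v_\ell\rangle$ is a nonzero polynomial in $g$ of degree at most $k^2$. If the coordinates of $\xi$ and $g$ are drawn from $\{1,\dots,N\}$, then by the Schwartz--Zippel lemma the failure probability is at most $(n^2+k^2)/N$.

If the parameters are rational, the whole computation can be done exactly. The values passed between steps in Lemma~\ref{lem:fill} are entries of the true tensor, so their lengths do not accumulate. The eigenvalues in Lemma~\ref{lem:diag} are rational roots of a rational polynomial. The bit complexity is therefore polynomial in $n^m$, $\log N$ and the length of the parameters.
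\end{remark}

\end{document}
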